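\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PGL}{\mathrm{PGL}_2}

\begin{document}

\title{$M\setminus L$ accumulates wherever the spectra gain dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d(t)$ be the common Hausdorff dimension of the parts of the Lagrange spectrum $L$ and of the Markov spectrum $M$ below $t$. We prove that $(M\setminus L)\cap(s,t)$ has dimension at least $d(t)/2$ whenever $d(s)<d(t)$. Thus $M\setminus L$ accumulates at every point of increase of $d$. The set $L\cap\overline{M\setminus L}$, where $M\setminus L$ fails to be closed, has the same dimension as $L$ below every $t$.
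\end{abstract}

\maketitle

\section{Introduction}

The Lagrange and Markov spectra are closed sets $L\subset M\subset\R$. They record how well irrational numbers are approximated by rationals and how small indefinite binary quadratic forms become on integer vectors. Their classical theory is presented in \cite{CF}.

Freiman \cite{Fr} found the first elements of $M\setminus L$. Matheus and Moreira (see \cite{MM}) later described several closed pieces of this set, and Bousch asked whether all of it is closed. Lima, Matheus, Moreira and Vieira \cite{LMMV} proved that it is not, because
$$1+3/\sqrt2\in L\cap\overline{M\setminus L}.$$
With Erazo \cite{ELMMV}, they proved the same for the point $3$. These appear to be the only two points of $L\cap\overline{M\setminus L}$ in the literature. Two questions suggest that there are many more.
\begin{itemize}
\item Does $M\setminus L$ accumulate at every point of $L$ which is not isolated and lies in no interval of $L$? This is asked in \cite{MM}.
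\item Is the dimension of $M\setminus L$ below $3+\eps$ exactly half that of $M$, for small $\eps$? This is asked in \cite{ELMMV}, where the ratio is shown to be at least $\frac12-o(1)$.
\end{itemize}

Here we prove the lower bound of the second question at every level, with no error term. We also obtain the accumulation of the first question at every point where the dimension of the spectra increases. We first fix some notation.

\subsection{Basic features of continued fractions}
All words use the letters $1$ and $2$. Exponents denote repetition, a bar denotes periodic repetition, and $a^T$ is the word $a$ read backwards. For $a=a_1\dots a_n$, put
$$g_a(\xi)=[0;a_1,\dots,a_{n-1},a_n+\xi],\qquad [a]=g_a(0),$$
and let $q(a)$ be the denominator of $[a]$. We use $[v]$ for infinite words too. The matrix of $g_a$ is the product of the symmetric matrices $\left(\begin{smallmatrix}0&1\\1&a_i\end{smallmatrix}\right)$. One has $q(a^T)=q(a)$, $q(a)q(b)\le q(ab)\le2q(a)q(b)$ and
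\begin{equation}\label{e.der}
|g_a'(\xi)|=q(a)^{-2}(1+[a^T]\xi)^{-2}.
\end{equation}
If two infinite words $v,v'$ first differ at the $n$th letter, after a common prefix $a$, then
\begin{equation}\label{e.comp}
(-1)^n(v_n-v'_n)\,([v]-[v'])\asymp q(a)^{-2}.
\end{equation}
The symbols $\gg$ and $\asymp$ denote inequalities up to positive constant factors. We write $\xi^*$ for the conjugate of a quadratic irrational $\xi$, and we set $\varphi=(1+\sqrt5)/2$ and $\omega=[\overline1]=1/\varphi$.

\subsection{Markov and Lagrange spectra}
For a bi-infinite sequence $a$, let
$$x(a)=[a_1a_2\dots],\qquad y(a)=[a_{-1}a_{-2}\dots],\qquad \lambda_0(a)=a_0+x(a)+y(a).$$
Let $\lambda_i=\lambda_0\circ\sigma^i$, where $\sigma$ is the shift, and let $m(a)=\sup_i\lambda_i(a)$. Below $\sqrt{12}$, the set $M$ consists of the values $m(a)$, and $L$ is the closure of the set of values at periodic sequences \cite{CF}.

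Shift orbits correspond to $\PGL(\Z)$-orbits of pairs of irrationals $(\alpha,\beta)=(-y,a_0+x)$. The Markov value is then the supremum over $p/q\in\Q\cup\{\infty\}$ of
$$h_{p/q}(\alpha,\beta)=\frac{|\alpha-\beta|}{|q\alpha-p|\,|q\beta-p|}.$$

Let $\Sigma_t=\{a:m(a)\le t\}$ and $D(t)=\dim x(\Sigma_t)$, where $\dim$ is Hausdorff dimension. Moreira \cite{Mo} proved that $D$ is continuous and positive exactly for $t>3$, and that
$$d(t):=\dim(L\cap(-\infty,t))=\dim(M\cap(-\infty,t))=\min\{1,2D(t)\}.$$
The first point where $d=1$ is $t_1=3.334384\dots$, see \cite{MMPV}. In particular $M$ is nowhere dense below $t_1$.

\subsection{Statement of the main result}

\begin{theorem}\label{t.main}
The following statements hold.
\begin{itemize}
\item[i)] If $d(s)<d(t)$, then $\dim((M\setminus L)\cap(s,t))\ge d(t)/2$. Thus every point near which $d$ is not constant belongs to $L\cap\overline{M\setminus L}$.
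\item[ii)] If $a$ is eventually constant in both directions and $3\le m(a)<t_1$, then $m(a)\in L\cap\overline{M\setminus L}$.
\item[iii)] For $t\le t_1$, the set $(L\setminus\overline{M\setminus L})\cap(-\infty,t)$ has dimension at most $d(t)/2$.
\end{itemize}
In particular, $\dim(L\cap\overline{M\setminus L}\cap(-\infty,t))=d(t)$ for every $t\in\R$.
\end{theorem}

The two points found in \cite{LMMV} and \cite{ELMMV} are the cases $a=\overline2\,1\,\overline2$ and $a=\overline1\,22\,\overline1$ of ii).

\begin{remark}
We do not prove the upper bound in the second question, and we do not settle the first one completely. By iii), $M\setminus L$ accumulates at every $t\in(3,t_1)$ where the local dimension of $L$ is $d(t)$. Moreira \cite{Mo} asked whether the local dimension is monotone on the set $L'$ of accumulation points of $L$. This is equivalent to its being $d$ on $L'$ \cite{EJM}. A positive answer would therefore settle the first question on all of $[3,t_1]$. The equality is known on several intervals \cite[Theorem 1.1]{EJM}.
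\end{remark}

\subsection{Organisation of the article}
Our elements of $M\setminus L$ come from local uniqueness and self-replication near a periodic word of odd length. This scheme goes back to Freiman and is the one used in \cite{MM,LMMV,ELMMV}. The difficulty is to verify both properties without knowing the words.

Section \ref{s.prelim} shows that one transitive piece of $\Sigma_t$ carries its dimension, and collects some counting lemmas. Section \ref{s.unique} obtains local uniqueness by successive magnifications at endpoints of gaps. Section \ref{s.going} closes the resulting word into a period containing two mirror copies of it. These copies force the replication in Section \ref{s.rep}. Section \ref{s.end} concludes.

Magnification at endpoints of gaps is used for other purposes in \cite{JMM,EMM}. The idea of deriving uniqueness from a typical ratio of scales appears in \cite{ELMMV}.

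\section{Preliminaries}\label{s.prelim}

Fix $t\in(3,t_1)\setminus M$. Since $M$ is closed, a sequence belongs to $\Sigma_t$ as soon as all its subwords of some fixed length occur in $\Sigma_t$. So $\Sigma_t$ is a subshift of finite type, and it has finitely many irreducible components.

The \emph{main component} $\Sigma$ is the one containing $\overline1$. It is mixing and invariant under transposition. It contains every element of $\Sigma_t$ whose two tails are tails of elements of $\Sigma$. We put
$$K=x(\Sigma),\qquad D=D(t),\qquad \nu=\nu(t)=\max_\Sigma\lambda_0,\qquad E=E(t)=\bigcup_{\Lambda\ne\Sigma}\lambda_0(\Lambda),$$
where $\Lambda$ runs over the other components. The set $E$ is compact. Periodic sequences are dense in $\Sigma$, so $\nu\in L$.

For each component $\Lambda$, the Hausdorff and box dimensions of $x(\Lambda)$ agree \cite{PT}. They equal those of $y(\Lambda)$, because $q(a)=q(a^T)$.

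\subsection{The main component}

\begin{proposition}\label{p.main}
One has $\overline2\in\Sigma$, and $\dim x(\Lambda)<D/2$ for every component $\Lambda\ne\Sigma$. Consequently $\dim K=D=D(\nu)$, $\nu>3$ and $\dim E<D$.
\end{proposition}

We shall insert a third continuation between two given ones. This idea, and the estimate with $112$ and $221$ below, come from \cite{MM}. See \cite{MV} for related estimates near $3$.

For a reduced fraction $c=p/q$, define $r_c\in(0,1/2)$ by $r_c(3-r_c)=q^{-2}$. We use Markov's theorem and McShane's identity \cite{Mc} in the following form (see \cite{Sp}). There is a $\Z$-invariant set of rationals, the Markov fractions, such that:
\begin{itemize}
\item the closed intervals $[c-r_c,c+r_c]$ are pairwise disjoint and have dense union;
\item each pair $(c+r_c,c+3-r_c)$ represents a periodic sequence with $m<3$, which is $\overline1$ for $c=0$ and $\overline2$ for $c=1/2$.
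\end{itemize}

Let $F$ be the complement of the interiors of these intervals. Every $\alpha\in F$ is a limit of Markov fractions with growing denominators. So $(\alpha,\alpha+3)$ has Markov value at most $3$. It is a limit of periodic sequences of $\Sigma_t$, so it lies in a component.

This component is a locally constant function of $\alpha\in F$. At both points $c\pm r_c$ it is the component of the periodic sequence attached to $c$, since the pairs share an endpoint. By connectedness of $\R$, it is always $\Sigma$. In particular $\overline2\in\Sigma$.

Now let $\Lambda\ne\Sigma$. After transposing $\Lambda$ if necessary, no element of $\Sigma_t$ has its left tail in $\Lambda$ and its right tail in $\Sigma$. Call a left-infinite word $u$ a \emph{branching} if both $u1$ and $u2$ can be continued in $\Lambda$. We represent $uv$ by the pair
$$\alpha=-[2u^T]\in(-0.43,-0.36),\qquad \beta=\frac1{1/[v]-2}.$$
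Continuations starting with $2$ give numbers $\beta^+>1$, and those starting with $1$ give numbers $\beta^-<-1$. Put $\eps=t-3<0.34$.

\begin{lemma}\label{l.confine}
For each branching there is $\delta$ with $|\delta|\le\eps/5$ such that all its continuations in $\Lambda$ satisfy
$$3+\delta<\beta^+-\alpha\le t,\qquad 3-\delta<\alpha-\beta^-\le t.$$
\end{lemma}

\begin{proof}
The upper bounds say that $h_\infty\le t$. We first find $\alpha_0=\alpha+\delta\in F$ with $|\delta|\le\eps/5$. If $\alpha\notin F$, then $z=|\alpha-c|<r=r_c$ for a Markov fraction $c=p/q\in(-1,1)$. One of $\beta^\pm$ is separated from $\alpha$ by $c$, so
$$t\ge h_c\ge q^{-2}\Big(\frac1z+\frac1{t-z}\Big).$$
This means $z(t-z)\ge r(3-r)$, that is, $(r-z)(3-r-z)\le\eps z$. Hence $r-z\le\eps r/(3-2r)\le\eps/5$, as required.

In the coordinate $1/(\beta-\alpha)$, the condition $h_c(\alpha,\beta)>t$ defines a \emph{forbidden interval} centred at $1/(c-\alpha)$. Suppose that $\beta^+\le\beta_0:=\alpha_0+3$. We check that $h_c(\alpha,\beta_0)\le t$ for all $c$.

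This is clear for $c=\infty$. If $\beta^-<c<\beta^+$, the centre of the forbidden interval lies outside the segment between the coordinates of $\beta^-$ and $\beta^+$. The interval misses both ends of the segment, so it misses the coordinate of $\beta_0$. For the remaining $c$ we have $|c|>1$, and
$$h_c(\alpha,\beta_0)\le h_c(\alpha_0,\beta_0)+\Big|\frac1{c-\alpha}-\frac1{c-\alpha_0}\Big|\le3+4|\delta|\le t.$$
So $(\alpha,\beta_0)$ represents an element of $\Sigma_t$ going from $\Lambda$ to $\Sigma$, a contradiction. The argument for $\beta^-$ is the same.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.main}]
We start with lower bounds for $D$. The matrices of $g_1$ and $g_2$ have norms $\varphi$ and $1+\sqrt2$. Hence $D>s$ if there is a family of blocks $1^i2^j$ whose concatenations lie in $\Sigma_t$ and which satisfies
\begin{equation}\label{e.lower}
\sum\big(\varphi^i(1+\sqrt2)^j\big)^{-2s}>1.
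\end{equation}

For $n\ge3$, take the blocks $1^i22$ with $i\ge n$ odd or $i\ge n-2$ even. At a letter $2$ of a concatenation, the value of $\lambda$ is
$$3+[1^i2211\dots]-[1^{j+2}2211\dots],$$
where $i,j$ are the lengths of the two neighbouring runs of $1$. The number $[1^i2211\dots]-\omega$ has sign $(-1)^{i+1}$, and for $i\ge3$ its absolute value is less than $0.2205\varphi^{-2i}$. So the Markov values are at most $3+\eps_n$, where $\eps_n=0.305\varphi^{-2n}$. For this family, the sum in \eqref{e.lower} is at least
$$G_n(s)=\frac{(34\varphi^{2n-2})^{-s}}{1-\varphi^{-2s}}.$$

To bound $\dim x(\Lambda)$, it suffices to cover the continuations of a fixed left tail in $\Lambda$. They form a binary tree whose vertices are the branchings. There are three cases.

\emph{Case $\eps\ge0.06$.} The blocks with $i,j\ge2$ give Markov values below $3.06$, and their sum \eqref{e.lower} exceeds $1.02$ at $s=0.36$. So $D>0.36$.

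By Lemma \ref{l.confine}, $\beta^+>2.5$ and $\beta^-<-3.29$. Thus a branching is always followed by $112$ or $221$. Appending these words to a finite word $b$ multiplies the length of $g_b([0,1])$ by
$$\frac{1+r}{(5+3r)(7+4r)}\le\frac1{35}\qquad\text{and}\qquad\frac{1+r}{(7+3r)(12+5r)}\le\frac1{81},$$
where $r=[b^T]$. Since $35^{-0.18}+81^{-0.18}<1$, we get $\dim x(\Lambda)\le0.18$.

\emph{Case $\eps_3\le\eps<0.06$.} Here $G_3(0.265)>1.04$, so $D>0.265$. The words $121$ and $212$ force $m>3.06$, so a branching is followed by $1122$ or $2211$. The corresponding ratios are
$$\frac{1+r}{(12+7r)(17+10r)}\qquad\text{and}\qquad\frac{1+r}{(12+5r)(19+8r)}.$$
Both are at most $1/204$, so $\dim x(\Lambda)\le\log2/\log204<0.131$.

\emph{Case $\eps_n\le\eps<\eps_{n-1}$ with $n\ge4$.} Attach to a branching the forbidden interval of $c=\infty$, of length $2/t$. By Lemma \ref{l.confine}, the two branches lie in intervals adjacent to it, of lengths $(\eps\mp\delta)/(t(3\pm\delta))$.

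Elements of $\PGL(\Z)$ act affinely on the coordinate $1/(\beta-\alpha)$ and respect forbidden intervals. The interval attached to the next branching on a branch separates two points of that branch. Its length relative to the present one is therefore some $k_\pm\le(\eps\mp\delta)/5.9$. For $0<s\le1$, concavity gives $k_+^s+k_-^s\le2(\eps/5.9)^s$. Hence
$$2\dim x(\Lambda)\le s_n:=\frac{\log4}{\log(5.9/\eps_{n-1})}<0.24.$$
Finally, $34\varphi^{2n-2}<1.76\cdot5.9/\eps_{n-1}$. So
$$G_n(s_n)>\frac{1.76^{-0.24}}{4(1-\varphi^{-0.48})}>1.05,$$
and $D>s_n$.
\end{proof}

\subsection{Three counting lemmas}
We now know that $K$ is a regular Cantor set of dimension $D\in(0,1/2)$. In particular it is Ahlfors regular. Let $W_s$ be the set of words $b$ of $\Sigma$ such that $q(b)^2\ge e^s$ and no proper prefix has this property. The corresponding $\asymp e^{Ds}$ cylinders partition $K$.

For a word $b$ of $\Sigma$, put $K_b=\{\xi\in[0,1]:g_b(\xi)\in K\}$. This set depends only on a bounded number of final letters of $b$. So the numbers $\min K_b$ and $\max K_b$ form a finite set $Z$. It is invariant under the Gauss map, so its elements are eventually periodic. Let $Z_s$ be the set of extreme points of the cylinders of $W_s$. They have the form $g_b(\zeta)$ with $b\in W_s$ and $\zeta\in Z$.

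A \emph{chart} is a real M\"obius map with no pole in $[0,1]$. Moreira's formula \cite[Section 2]{Mo} states that $\dim(K_1+K_2)=\min\{1,\dim K_1+\dim K_2\}$ for $C^2$ regular Cantor sets, one of which is non essentially affine. It is also shown there that Gauss--Cantor sets have the latter property. Hence
\begin{equation}\label{e.dim}
\dim\big(\phi_1(K')+\phi_2(K'')\big)=2D<1
\end{equation}
for all charts $\phi_1,\phi_2$ and all cylinders $K',K''$ of $K$.

Call a sequence of sets $S_s\subset\R$ \emph{thin} if, for some $c>0$, each $S_s$ is covered by $O(e^{(2D-c)s})$ intervals of length $e^{-s}$.

\begin{lemma}\label{l.gap}
Let $Y\subset\R$ be compact of dimension $2D$, and let $(S_s)$ be thin. For infinitely many $s$, the set $Y$ has a bounded gap of length at least $e^{-s}$ whose right endpoint is not in $S_s$.
\end{lemma}

\begin{proof}
Otherwise there are $O(e^{(2D-c)s})$ gaps of length at least $e^{-s}$, since their right endpoints are $e^{-s}$-separated. As $Y$ has measure zero, the intervals between these gaps have the same total length as the shorter gaps, which is $O(e^{(2D-c-1)s})$. This gives $\dim Y\le2D-c$.
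\end{proof}

\begin{lemma}\label{l.hecke}
If $g\in\PGL(\Q)\setminus\PGL(\Z)$, then $K\cap g^{-1}(K)$ has upper box dimension less than $D$.
\end{lemma}

\begin{proof}
Represent $g$ by a primitive integer matrix of determinant $\pm n$, with $n\ge2$. The primitive vectors which $g$ sends to $0$ modulo $n$ form one point of $\mathbb P^1(\Z/n\Z)$.

Suppose that $\xi\in K\cap g^{-1}(K)$ has a convergent $p/q$ in this class, followed by the letter $2$. Put $(p',q')=g(p,q)/n\in\Z^2$. Uniformly as $q\to\infty$,
$$q'^2|g(\xi)-p'/q'|=\frac{1+o(1)}n\,q^2|\xi-p/q|\le\frac{1+o(1)}5.$$
This is impossible for large $q$, because the left side exceeds $1/4$ for numbers with partial quotients $1$ and $2$.

The matrices of $g_{11}$ and $g_{22}$ generate the commutator subgroup of $\mathrm{SL}_2(\Z)$. This group is transitive on $\mathbb P^1(\Q)$, hence on $\mathbb P^1(\Z/n\Z)$. Let $k$ be a large multiple of the order of the matrix of $g_1$ modulo $n$.

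Every word of $\Sigma$ has a bounded extension ending in $1^k$. Since $m(\overline1\,22\,\overline1)=3$, we may then append the blocks $11\,1^k$ and $22\,1^k$ freely. Boundedly many of them bring the last convergent into the class above, and then we append $2$.

Thus every small cylinder of $K$ contains a cylinder of bounded relative depth which misses $g^{-1}(K)$. The lemma follows from Ahlfors regularity.
\end{proof}

The next lemma is an estimate of Dolgopyat type. We derive it from the following case of a theorem of Dyatlov and Jin \cite[Theorem 1]{DJ}. Let $\mu$ be a measure on $[0,1]$ such that, for intervals with $|I|\ge h$, one has $\mu(I)\le C|I|^D$, and also $\mu(I)\ge C^{-1}|I|^D$ if $|I|\le1$ and $I$ is centred on the support. Then the operator with kernel $(1+xy)^{\pm2i/h}$ has norm $O(h^\kappa)$ on $L^2(\mu)$. Here $\kappa>0$ and the implied constant depend only on $C$ and $D$.

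Put $\T=\R/(2\log\varphi)\Z$.

\begin{lemma}\label{l.dolgo}
Let $\phi$ be a chart, let $\zeta\in[0,1]$, and let $H\subset\T$ have upper box dimension less than $1$. There is $c>0$ such that, uniformly in $\theta\in\T$,
$$\#\{b\in W_s:\log|(\phi g_b)'(\zeta)|\in\theta+H\}=O(e^{(D-c)s}).$$
\end{lemma}

\begin{proof}
The measure $e^{-Dr}\sum_{b\in W_r}(\delta_{[b]}+\delta_{[b^T]})$ satisfies the hypothesis above for $h\ge e^{-r}$, uniformly in $r$. Indeed, its atoms are fractions with denominators $\asymp e^{r/2}$, and its support is at Hausdorff distance $O(e^{-r})$ from $K$. So, for $|\tau|\le e^r$, the matrix
$$\big((1+[b^T][b'])^{-2i\tau}\big)_{b,b'\in W_r}$$
has norm $O(e^{Dr}(1+|\tau|)^{-\kappa})$. This remains true if we set to zero the entries for which $bb'$ is not a word of $\Sigma$, because the result is a sum of boundedly many submatrices.

Fix $N$ with $(N-1)\kappa\ge2$, and put $r=s/N-C$ for a large constant $C$. Every $b\in W_s$ is a product $b_1\cdots b_Nb_0$ with $b_1,\dots,b_N\in W_r$ and $b_0$ of bounded length. Fix $b_0$. By \eqref{e.der}, $\log|(\phi g_b)'(\zeta)|=\Phi+O(e^{-r})$, where
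$$\Phi=\sum_{j=1}^NF_j(b_j)-2\sum_{j=1}^{N-1}\log(1+[b_j^T][b_{j+1}])$$
for some real functions $F_j$.

The sum of $e^{i\tau\Phi}$ over all admissible $(b_1,\dots,b_N)$ involves a product of $N-1$ of the matrices above with unitary diagonal matrices. It is therefore $O(e^{Ds}(1+|\tau|)^{-2})$. Integrating against a Fej\'er kernel, we find that $\Phi$ lies in a given interval of length $e^{-r}$ for $O(e^{Ds-r})$ tuples.

Finally $\Phi=-s+O(1)$, and $H$ is covered by $O(e^{(1-c')r})$ such intervals for some $c'>0$.
\end{proof}

\subsection{Words with long runs of ones}
The chart $\psi(\xi)=\sqrt5(\xi-\omega)/(\xi+\varphi)$ satisfies $\psi g_1=-\varphi^{-2}\psi$ and $\psi'(\omega)=1$. For a word $e$, put
$$\gamma(e)=-\log|(\psi g_e\psi^{-1})'(0)|\in\T.$$
The absolute value here is the inverse square of a diagonal entry of the matrix of $g_e$, in an orthonormal eigenbasis for $g_1$. Hence $\gamma(e^T)=\gamma(e)$.

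For a chart $\phi$ and a number $\xi=[a\overline1]$, define
\begin{align*}
\tau(\phi,\xi)&=-\log|(\phi g_a)'(\omega)|\in\T,\\
A(\phi,\xi)&=\text{closure in $\T$ of }\{-\log|\phi(\xi')-\phi(\xi)|:\xi'\in K,\ \xi'\ne\xi\}.
\end{align*}
Let $A=A(\psi,\omega)$, and let $A_e$ be the closure of $\bigcup_{n\ge0}A(\psi,[1^ne\overline1])$.

\begin{lemma}\label{l.phase}
\begin{itemize}
\item[i)] The sets $A(\phi,\xi)$ and $A_e$ have upper box dimension at most $D$.
\item[ii)] Fix $\phi$ and words $a,f_1,\dots,f_k$. Let $\xi=[a1^{n_0}f_11^{n_1}\cdots f_k1^{n_k}v]$ with all $n_j\to\infty$, and let $\xi'\in K$. If $\xi'$ first differs from $\xi$ at bounded distance from $f_i$, then
$$-\log|\phi(\xi')-\phi(\xi)|\in\tau(\phi,[a\overline1])+\sum_{j<i}\gamma(f_j)+A_{f_i}+o(1).$$
The same holds with $A$ in place of $A_{f_i}$ if the first difference is in the run $1^{n_{i-1}}$, at a distance tending to infinity from its ends.
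\item[iii)] As $j\to\infty$, $A_{e1^jf}\subset\big(A_e\cup(\gamma(e)+A_f)\big)+o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider $-\log|\psi(\xi')-\psi(\xi)|\in\T$. Deleting a common initial letter $1$ does not change it. Deleting a common initial word $e$ which is followed by a common run $1^k$ decreases it by $\gamma(e)+O(\varphi^{-2k})$. By \eqref{e.comp}, altering $\xi$ more than $k$ places after the first difference changes it by $O(\varphi^{-2k})$.

For ii), first remove $\phi g_a$, which contributes $\tau(\phi,[a\overline1])+o(1)$, and then apply these rules. For iii), apply them according to whether the first difference comes before or after the middle of $1^j$.

For i), sort the numbers $\xi'$ by the place of the first difference, measured from $a$ or from $e$. Each place contributes a uniformly Lipschitz image of a subset of $K$, and $A$ is itself such an image. A place at distance $k$ contributes a set within $O(\varphi^{-2k})$ of one of at most two fixed translates of $A$. So $O(\log(1/\delta))$ images suffice at scale $\delta$.
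\end{proof}

We define the exceptional sets
$$B_e=\pm\big((A\cup A_e\cup A_{e^T})-A\big),\qquad B=B_{22}+\{k\gamma(22):|k|\le3\},$$
where $\pm S=S\cup(-S)$. They are closed and symmetric, and they contain $A-A$. Their upper box dimension is at most $2D<1$, so they are nowhere dense.

\section{Local uniqueness}\label{s.unique}

This section proves the following theorem.

\begin{theorem}\label{t.unique}
There are sequences $a=\overline1\,U\,\overline1\in\Sigma$, with $\lambda_0(a)$ arbitrarily close to $\nu$, such that:
\begin{itemize}
\item[i)] $\lambda_i(a)<\lambda_0(a)$ for all $i\ne0$;
\item[ii)] if $b\in\Sigma$ and $m(b)=\lambda_0(b)=\lambda_0(a)$, then $b=a$ or $b=a^T$;
\item[iii)] $\theta_0:=\tau(\mathrm{id},x(a))-\tau(\mathrm{id},y(a))\notin B$.
\end{itemize}
\end{theorem}

The endpoint of a gap has only finitely many representations as a sum. We separate them using the nonlinearity of the charts.

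\subsection{Systems and blow-ups}

\begin{definition}
A \emph{box} is a set $K_{b_1}\times K_{b_2}$ with two charts $\phi_1,\phi_2$ and the function $f(\xi_1,\xi_2)=\phi_1(\xi_1)+\phi_2(\xi_2)$. A \emph{system} is a compact subset $X$ of a finite disjoint union of boxes, invariant under an involution $z\mapsto z^T$ which permutes the boxes and exchanges the two coordinates and charts. A point $z=(\xi_1,\xi_2)\in X$ is:
\begin{itemize}
\item a \emph{corner} if each $\phi_i|_{K_{b_i}}$ has a local minimum at $\xi_i$;
\item \emph{simple} if $z$ and $z^T$ are the only points of $X$ with value $f(z)$;
\item \emph{good} if it is simple, both $\xi_i$ end in $\overline1$, and $\tau(\phi_1,\xi_1)-\tau(\phi_2,\xi_2)\notin B$.
\end{itemize}
\end{definition}

Long central cylinders of $\Sigma$ are boxes for $f_0=\nu-\lambda_0$. So $X_0=\{b\in\Sigma:m(b)=\lambda_0(b)\}$ is a system, and we are looking for good points of $X_0$.

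We shall use the following observation twice. Let $C$ be a large constant depending on the charts. Let $f(z)$ be the right endpoint of a gap of $f(X)$ of length at least $e^{-s}$. Suppose that the product of cylinders of $W_{s+C}$ containing $z$ lies in $X$. Its image has diameter less than $e^{-s}$, so
\begin{equation}\label{e.corner}
\text{$z$ minimises $f$ on this product and has coordinates in $Z_{s+C}$.}
\end{equation}
In particular $z$ is a corner.

Consider now a finite set of corners with a common value $\upsilon$, invariant under the involution. Let $\xi$ be a coordinate of one of them, with chart $\phi$. Write $\xi=[a\overline p]$, where $p$ is long and of even length and $a$ ends in $p$. Put $\omega_p=[\overline p]$ and $\mu=g_p'(\omega_p)\in(0,1)$. Linearising $g_p$ gives
\begin{equation}\label{e.lin}
\phi g_{ap^k}-\phi(\xi)=\frac{\mu^k\chi}{1+c\mu^k\chi},\qquad c=\frac1{\phi(\xi^*)-\phi(\xi)}.
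\end{equation}
Here $\chi$ is the chart with zero $\omega_p$, pole $\omega_p^*$ and $\chi'(\omega_p)=(\phi g_a)'(\omega_p)$. It is nonnegative on $K_p$. We call $c$ the \emph{curvature} at $\xi$.

Replacing the periods by powers, we may assume that distinct multipliers $\mu$ have incommensurable logarithms. The closure of the diagonal line in $\prod_\mu\R/(\log\mu)\Z$ is the image of a vector space $V$. By Kronecker's theorem, the coordinates $T_\mu$ are pairwise distinct linear forms on $V$. For each point of $V$, there are $\eps_n\to0$ and exponents $k_\mu=k_\mu(n)$ with
$$\mu^{k_\mu}/\eps_n\longrightarrow s_\mu:=e^{T_\mu}.$$
The \emph{standard} choice is $s_\mu=1$. A choice is \emph{generic} if, for every $j\ge1$, the numbers $s_\mu^j$ are linearly independent over the algebraic numbers. Almost every point of $V$ is generic, because the functions $e^{jT_\mu}$ are linearly independent.

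The \emph{blow-up} has one box $K_{p_1}\times K_{p_2}$ for each corner, with charts $s_\mu\chi$ and function $\hat f$. Let $\iota_n$ be its embedding in the original boxes given by the maps $g_{ap^{k_\mu}}$. By \eqref{e.lin}, $(f\iota_n-\upsilon)/\eps_n\to\hat f$, with $C^1$ convergence of each chart.

A point of $K$ which does not begin with $ap^k$ is at distance $\gg\mu^k$ from $\xi$. So there is a \emph{threshold} $\eta>0$ such that, for large $n$, every point near the corners with $f\le\upsilon+2\eta\eps_n$ is in the image of $\iota_n$.

\begin{lemma}\label{l.transfer}
Suppose that the given corners form the whole fibre of $\upsilon$ in $X$. Let $\hat X$ be a system in the blow-up containing all limit points of the sets $\iota_n^{-1}(X)$. Let $z$ be good in $\hat X$, with $\hat f(z)\le\eta$ and $\iota_nz\in X$ for large $n$. Then $\iota_nz$ is good in $X$ for large $n$.
\end{lemma}

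\begin{proof}
The condition involving the closed set $B$ is preserved by $C^1$ convergence. Suppose that infinitely many $\iota_nz$ are not simple. By compactness, the competing points approach the corners, so they have the form $\iota_nz_n$. Since $z$ is simple, we may assume after transposition that $z_n\to z$, with $z_n\ne z$.

The increments of the two charts between these points have equal absolute values. Lemma \ref{l.phase} ii) then puts the difference of the two numbers $\tau$ at $z$ in $A-A\subset B$, a contradiction.
\end{proof}

\subsection{The blow-up at $\nu$}
The fibre $f_0^{-1}(0)$ is a finite set of corners. Take its standard blow-up, with function $f_1$ and threshold $\eta$. Write $u,v\ge0$ for the values of the two charts, so that $f_1=u+v$.

For $\alpha\in f_0^{-1}(0)$, let $I(\alpha)=\{j:\lambda_j(\alpha)=\nu\}$. On the box of $\alpha$ we have, for each $j\in I(\alpha)$,
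$$(\nu-\lambda_j\iota_n)/\eps_n\longrightarrow\kappa_ju+\kappa'_jv.$$
Here $\kappa_j$ and $\kappa_j'$ are the absolute derivatives of $\sigma^j$ at $\alpha$ in the $x$ and $y$ directions. The first increases exponentially with $j$, and the second decreases exponentially. The inequalities
\begin{equation}\label{e.cone}
u\ge0,\qquad v\ge0,\qquad u+v\le\kappa_ju+\kappa_j'v\quad(j\in I(\alpha)\setminus\{0\})
\end{equation}
define a convex cone. Let $X_1$ be the system that they cut out. Call a point \emph{interior} if they are all strict.

\begin{lemma}\label{l.cone}
The system $X_1$ contains all limit points of the sets $\iota_n^{-1}(X_0)$, and it has interior points with $f_1$ arbitrarily small. If $z$ is interior and both its coordinates end in $\overline1$, then, for large $n$, one has $\lambda_j(\iota_nz)<\lambda_0(\iota_nz)$ for all $j\ne0$.
\end{lemma}

\begin{proof}
The first assertion is immediate. Next take a point $z$ in the box of $\alpha$ with $u,v>0$ small and with the numbers $\kappa_ju+\kappa_j'v$ pairwise distinct. This excludes only countably many ratios $u/v$. Let $j$ give the least of these numbers. Then $\iota_n^{-1}\sigma^j\iota_nz$ converges to an interior point in the box of $\sigma^j\alpha$, with $f_1\le u+v$.

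For the last assertion, suppose that $\lambda_{j_n}(\iota_nz)\ge\lambda_0(\iota_nz)$ with $j_n\ne0$, along a subsequence. A constant value of $j_n$ would belong to $I(\alpha)$ and contradict strictness in \eqref{e.cone}. By symmetry we may therefore assume that $j_n\to+\infty$.

The sequence $\sigma^{j_n}\iota_nz$ has $f_0=O(\eps_n)$. So its right half shares with that of some $\beta\in f_0^{-1}(0)$ a prefix with $q^2\gg1/\eps_n$. The part of this half before the final run of ones has $q^2=o(1/\eps_n)$. Thus, for one of the finitely many $\beta$, the eventually periodic number $x(\beta)$ contains arbitrarily long runs of $1$, and so ends in $\overline1$. Inserting $22$ far to the right, at an even position, now increases $\lambda_0(\beta)$ within $\Sigma$. This is absurd.
\end{proof}

\subsection{Ruling out equal curvatures}

\begin{lemma}\label{l.curv}
There is $\upsilon_1<\eta$ whose fibre in $X_1$ is a nonempty finite set of interior corners. Their curvatures are nonzero, and their ordered pairs of curvatures $(c_1,c_2)$ are pairwise distinct.
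\end{lemma}

\begin{proof}
At an interior point, no coordinate is the zero $\omega_p$ of its chart, so curvatures are nonzero. Consider the interior points with both coordinates in $Z_s$. Let $\Pi_s$ be the set of those which share their value and their pair of curvatures with another such point. We claim that
\begin{equation}\label{e.count}
\#\Pi_s=O(e^{(2D-c)s})\quad\text{for some }c>0.
\end{equation}

Each $\xi\in Z_s$ is a root of an integer quadratic polynomial $Q_\xi$ whose discriminant $\Delta$ lies in a fixed finite set. For a chart $\chi$ with pole $\omega_p^*$, the curvature at $\xi$ is a fixed nonzero multiple of $\pm Q_\xi(\omega_p^*)/\sqrt\Delta$. The rational polynomials of degree at most $2$ with a given value at $\omega_p^*$ lie on a line, along which the discriminant has degree $2$. So the curvature determines $\xi$ up to $O(1)$ choices.

Let $(\xi_1,\xi_2)\in\Pi_s$ have partner $(\tilde\xi_1,\tilde\xi_2)$. Fix the two boxes, $\xi_2$ and $\tilde\xi_2$. There are $O(e^{Ds})$ ways to do so. The first coordinates then satisfy $\tilde\chi(\tilde\xi_1)=\chi(\xi_1)-r$ for a known number $r$. Put $g=\tilde\chi^{-1}\circ(\chi-r)$. Equality of curvatures gives
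$$g(\xi_1)=\tilde\xi_1,\qquad g(\xi_1^*)=\tilde\xi_1^*.$$
We must show that there are $O(e^{(D-c)s})$ possibilities for $\xi_1$.

Suppose first that $g\notin\PGL(\Q)$, and normalise $\det g=\pm1$. As binary forms, $Q_{\tilde\xi_1}\circ g=\lambda Q_{\xi_1}$, where $\lambda$ lies in a fixed finite set. For a given $\lambda$, the forms $Q_{\xi_1}$ cannot span $\Q^3$. Otherwise the action of $g$ on quadratic forms would be proportional to a rational matrix, and $g$ would be in $\PGL(\Q)$. So these $\xi_1$ satisfy one nontrivial relation
$$k_0+k_1(\xi_1+\xi_1^*)+k_2\xi_1\xi_1^*=0.$$
It says that $\xi_1+\xi_1^*$ is constant, or that $(\xi_1-k)(\xi_1^*-k)$ is constant for some $k$. In both cases $\xi_1$ is within $|\xi_1-\xi_1^*|$ of one of two fixed points.

If $|\xi_1-\xi_1^*|\le e^{-Ds/4}$, regularity of $K$ leaves $O(e^{(D-D^2/4)s})$ possibilities. Otherwise the two leading coefficients of $Q_{\xi_1}$ are $O(e^{Ds/4})$, which leaves $O(e^{Ds/2})$ possibilities.

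Suppose now that $g\in\PGL(\Q)$. It maps the pole of $\chi$ to that of $\tilde\chi$. By conjugation it maps the zero to the zero, so $r=0$. Thus $g$ is one of finitely many maps. If $g\notin\PGL(\Z)$, Lemma \ref{l.hecke} gives the bound.

If $g\in\PGL(\Z)$, let $\alpha,\tilde\alpha$ index the two boxes. Write $x(\alpha)=[a\overline p]$ and $x(\tilde\alpha)=[\tilde a\overline{\tilde p}]$ as in the blow-up. The map $g_{\tilde a}gg_a^{-1}\in\PGL(\Z)$ sends the irrational number $x(\alpha)$ to $x(\tilde\alpha)$ with derivative $1$. It is therefore an integer translation, and $x(\alpha)=x(\tilde\alpha)$. As $\lambda_0(\alpha)=\lambda_0(\tilde\alpha)$, we get $\alpha=\tilde\alpha$. Since $r=0$, the two points coincide, which was excluded. This proves \eqref{e.count}.

Let $S_s$ consist of $f_1(\Pi_{s+C})$ and of the values at points whose $(u,v)$ is within $e^{-s}$ of the boundary of its cone. The latter points are covered by $O(e^{Ds})$ squares of side $e^{-s}$, so $(S_s)$ is thin. By \eqref{e.dim} and Lemma \ref{l.cone}, the set $f_1(X_1)\cap[0,\eta/2]$ has dimension $2D$. Lemma \ref{l.gap} and \eqref{e.corner} give $\upsilon_1$.
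\end{proof}

\subsection{Ruling out ties and exceptional ratios}
For a point of a box written as $z=(g_{b_1}(\zeta_1),g_{b_2}(\zeta_2))$ with $\zeta_i\in Z$, put
$$\vartheta(z)=\log|(\phi_2g_{b_2})'(\zeta_2)|-\log|(\phi_1g_{b_1})'(\zeta_1)|.$$

\begin{lemma}\label{l.ties}
There is a constant $C_0$ with the following property. For any closed set $H\subset\T$ of upper box dimension less than $1$, there is a simple interior corner $z$ of $X_1$, written as above, with $f_1(z)<\eta$, $|\vartheta(z)|\le C_0$ and $\vartheta(z)\notin H$.
\end{lemma}

\begin{proof}
Take a generic blow-up $(X_2,f_2)$ of $X_1$ at the fibre of $\upsilon_1$, with threshold $\eta_2$ and embeddings $\iota_n$. In a box of $X_2$, let $\mu_i,c_i,\chi_i$ be the data of \eqref{e.lin}, and put $u_i=\chi_i(\xi_i)$. Let $S_s$ consist of the values of $f_2$:
\begin{itemize}
\item at the points where $u_1u_2(c_1u_1-c_2u_2)=0$;
\item at the points $(g_{b_1}(\zeta_1),g_{b_2}(\zeta_2))$ with $b_i\in W_{s+C}$, $\zeta_i\in Z$ and $\vartheta\in H$.
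\end{itemize}
The first values form a set of upper box dimension at most $D$. By Lemma \ref{l.dolgo}, applied with $b_2$ fixed, $(S_s)$ is thin.

By \eqref{e.dim}, Lemma \ref{l.gap} and \eqref{e.corner}, there are $s$ and $\upsilon_2\le\eta_2$, with $\upsilon_2\notin S_s$, whose fibre $\mathcal F$ is a nonempty finite set of corners. Since both $b_i$ are in $W_{s+C}$, the values of $\vartheta$ on $\mathcal F$ are bounded independently of $s$ and $H$.

For $z\in\mathcal F$, the number $f_1(\iota_nz)-\upsilon_1$ is the value at $x_\mu=\mu^{k_\mu}$ of the rational function
$$R_z=\sum_{i=1}^2\frac{u_ix_{\mu_i}}{1+c_iu_ix_{\mu_i}}.$$
Its coefficients are algebraic. Suppose that $f_1(\iota_nz)=f_1(\iota_nz')$ for infinitely many $n$, and expand $R_z-R_{z'}=\sum_{j\ge1}\sum_\mu e_{\mu j}x_\mu^j$. The least $j$ with a nonzero coefficient would give $\sum_\mu e_{\mu j}s_\mu^j=0$, contrary to genericity. So $R_z=R_{z'}$.

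The numbers $c_1u_1$ and $c_2u_2$ are distinct and nonzero. Hence the poles and residues of $R_z$ determine the unordered pair of triples $(\mu_i,c_i,u_i)$. By Lemma \ref{l.curv}, $z'$ is $z$ or $z^T$.

For large $n$, choose $z\in\mathcal F$ minimising $f_1(\iota_nz)$. Any point of $X_1$ with the same value is $\iota_nz'$ with $z'$ close to $\mathcal F$. So $z'$ lies in one of the products of cylinders in \eqref{e.corner}. On that product, $f_1\iota_n$ has its only minimum at the point of $\mathcal F$. By the previous paragraph, $\iota_nz$ is simple. It is an interior corner, and $\vartheta(\iota_nz)=\vartheta(z)+o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{t.unique}}
For $\zeta=[a\overline p]\in Z$, let $\chi_\zeta$ be the chart given by \eqref{e.lin} for $\phi=\pm\mathrm{id}$, with the sign that makes it nonnegative on $K_p$.

Let $z$ be any point as in Lemma \ref{l.ties}, and put $\vartheta=\vartheta(z)$. Up to a common factor, the standard blow-up at $\{z,z^T\}$ has charts $\chi_{\zeta_1}$ and $e^\vartheta\chi_{\zeta_2}$ on the box of $z$. With this normalisation, its threshold $\eta_3$ may be chosen in terms of $C_0$ and $Z$ only.

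Before choosing $z$, fix for each $\zeta$ a point $\xi_\zeta\in K_p$ which ends in $\overline1$ and has $\chi_\zeta(\xi_\zeta)<\eta_3e^{-C_0}/2$. The point $(\xi_{\zeta_1},\xi_{\zeta_2})$ has value less than $\eta_3$. It is good unless $\vartheta$ lies in one of the sets
$$A(\chi_{\zeta_2},\xi_{\zeta_2})-A(\chi_{\zeta_1},\xi_{\zeta_1}),\qquad B+\tau(\chi_{\zeta_2},\xi_{\zeta_2})-\tau(\chi_{\zeta_1},\xi_{\zeta_1}).$$
The union $H$ of these sets over $\zeta_1,\zeta_2\in Z$ is closed and has upper box dimension at most $2D$. We apply Lemma \ref{l.ties} to $H$.

Lemma \ref{l.transfer} now gives a good interior point of $X_1$ with $f_1<\eta$. Together with Lemma \ref{l.cone}, a second application gives good points of $X_0$ which satisfy i) and whose values $\lambda_0$ tend to $\nu$. Their goodness is the content of ii) and iii). \qed

\section{Going for the replication}\label{s.going}

Fix $a=\overline1\,U\,\overline1$ as in Theorem \ref{t.unique}, with $\lambda_0(a)>3$. From now on $N$ is a large integer and $\varrho=\varphi^{-2N}$. Implied constants do not depend on $N$.

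\begin{theorem}\label{t.word}
There are $R\in(4,5)$, $R'\in(48,60)$ and $n_0$ with the following property. For large $N$, there are a sequence $w$ of odd period $P=200N+O(1)$ and even integers $k=3N+O(1)$ and $k'=36N+O(1)$ such that:
\begin{itemize}
\item[i)] $w\to a$ as $N\to\infty$, and a period of $w$ contains $O(1)$ letters $2$;
\item[ii)] $\lambda_0(w)-\lambda_i(w)$ is $\asymp\varrho^R$ for $i=-k$ and $i=k+k'$, is $\asymp\varrho^{R'}$ for $i=k'$, and is $\gg1$ for the other nonzero residues $i$ modulo $P$;
\item[iii)] if $b\in\Sigma$ and $n=\min\{|i|:b_i\ne w_i\}$ lies in $[n_0,199N]$, then $|\lambda_0(b)-\lambda_0(w)|\gg\varphi^{-2n}$.
\end{itemize}
\end{theorem}

\subsection{Schedules}
A \emph{schedule} is a finite family of words placed at nonzero real positions $\rho$ with distinct absolute values. We think of $U$ as placed at $0$. The \emph{offset} at time $r>0$ is
$$\theta(r)=\theta_0+\sum_{0<\rho<r}\gamma(e)-\sum_{-r<\rho<0}\gamma(e),$$
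where $e$ is the word at $\rho$. The schedule is \emph{legal} if, for each of its words $e$, the offsets just before and just after the time $|\rho|$ lie outside $B_e$.

We adjust the offset with the palindromes $e_j=22\,1^j\,22$. The map $h=\psi g_{22}\psi^{-1}$ fixes neither $0$ nor $\infty$, and
$$\gamma(e_j)=\gamma(22)-\log\big|h'\big((-\varphi^{-2})^jh(0)\big)\big|.$$
So $\gamma(e_j)$ tends to $2\gamma(22)$ without being eventually constant.

Let $J$ be a compact set disjoint from $B$, and let $j,j'$ be large. By Lemma \ref{l.phase} iii), the following \emph{move} is legal from any offset in $J$: pass $e_{j'}$ on the right, and then $e_j$ on the left. It changes the offset by $\gamma(e_{j'})-\gamma(e_j)$. We always take the indices so large that $m(\overline1e_j\overline1)<\lambda_0(a)$. This is possible because the left side tends to $3$.

\subsection{Extension by a mirror copy}

\begin{lemma}\label{l.mirror}
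Consider a legal schedule in $(-r,r)$ with final offset outside $B$. We can add words at positions $r<|\rho|<5r$ so that it remains legal with final offset outside $B$, and so that, for some $R\in(4r,5r)$:
\begin{itemize}
\item the words in $(-3r-R,R)$, including $U$, are symmetric under the reflection $\rho\mapsto-3r-\rho$, $e\mapsto e^T$;
\item there is a word of the form $e_j$ at $R$.
\end{itemize}
Each new word is some $e_j$, or the transpose of $U$ or of an old word.
\end{lemma}

\begin{proof}
Put the reflections of $U$ and of the old words in $(-4r,-2r)$. Consider the offsets at time $2r$ from which passing these words is legal and ends outside $B$. They form an open dense set.

Let $\theta$ be the old final offset, and let $J$ be a compact interval around $\theta$ disjoint from $B$. Choose a compact interval $J'\subset J\setminus\{\theta\}$ inside the open dense set. Then choose large $j,j'$ and $l\ge1$ such that $\delta=\gamma(e_{j'})-\gamma(e_j)$ satisfies
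$$\theta+i\delta\in J\quad(0\le i\le2l),\qquad \theta+2l\delta\in J'.$$
This is possible because $\delta$ can be arbitrarily small, nonzero, and of either sign. Take
$$r<\rho_1'<\rho_1<\dots<\rho_{2l}'<\rho_{2l}<2r,\qquad \rho_i+\rho_{2l+1-i}=3r.$$
Place $e_{j'}$ at each $\rho_i'$ and $e_j$ at each $-\rho_i$. These $2l$ moves bring the offset into $J'$.

Finally, place $e_{j'}$ at each $-3r-\rho_i'$, as the symmetry requires, and also slightly before each $3r+\rho_i'$. These are moves which do not change the offset. They start in a fixed translate of $J'$ disjoint from $B$, so they are legal if $j'$ was chosen large enough. Let $R$ be the first of these last positive positions.
\end{proof}

\subsection{End of proof of Theorem \ref{t.word}}
Apply Lemma \ref{l.mirror} to the empty schedule with $r=1$. Apply it again with $r=12$, exchanging left and right. We obtain a legal schedule in $(-60,60)$ with no word in $5\le|\rho|\le12$. It has $U^T$ at $-3$ and $36$, and $U$ at $39$. The first symmetry breaks at some $R\in(4,5)$, and the second at some $-R'\in(-60,-48)$.

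To define $w$, put $U$ where it is in $a$, and put each word of the schedule at $\rho N+O(1)$. Fill the other places with $1$, and repeat with an odd period $P=200N+O(1)$. We choose the bounded corrections in the order of the construction, subject to two conditions.
\begin{itemize}
\item The two symmetries are realised exactly by $i\mapsto-k-i$ and $i\mapsto k'-i$, with $k$ and $k'$ even.
\item In the words at $R$ and $-R'$, the letter nearest the origin has an even index.
\end{itemize}
Then i) holds. It implies that a subword of $w$ of length $n=O(N)$ has $q^2\asymp\varphi^{2n}$.

We have $\lambda_{-k}(w)=\lambda_0(\tilde w)$, where $\tilde w_i=w_{-k-i}$. On the right, $w$ and $\tilde w$ first differ at an even index $RN+O(1)$, where $w$ has a $2$. On the left, they first differ at distance $(R+3)N+O(1)$. By \eqref{e.comp}, $\lambda_0(w)-\lambda_{-k}(w)\asymp\varrho^R$.

In the same way, $\lambda_0(w)-\lambda_{k'}(w)\asymp\varrho^{R'}$ and $\lambda_{k+k'}(w)=\lambda_{-k}(w)+O(\varrho^{R'-3})$. At the other nonzero residues, the values are bounded, up to $o(1)$, by $\sup_{i\ne0}\lambda_i(a)$ or by one of the numbers $m(\overline1e_j\overline1)$. These are less than $\lambda_0(a)$, which proves ii).

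If iii) fails, there are examples with $N,n\to\infty$ and $\lambda_0(b)-\lambda_0(w)=o(\varphi^{-2n})$. Then
$$|x(b)-x(w)|\sim|y(b)-y(w)|,$$
and the first differences on both sides are at distance $n+O(1)$.

Reading $w$ from the origin, one side meets the word placed at $\rho$ at time $|\rho|$, and the other at time $200-|\rho|$. All these times are distinct. At any other time $r\in(0,200)$, add to $\theta_0$ the values of $\gamma$ passed on the right and subtract those passed on the left. Since $\gamma(e^T)=\gamma(e)$, the result is $\theta(\min\{r,200-r\})$.

Pass to a subsequence. At most one of the two first differences stays at bounded distance from a word of the schedule. If one does, say from $e$, then Lemma \ref{l.phase} ii) puts an offset adjacent to $e$ in $B_e$. If neither does, it puts some offset in $A-A$. Both conclusions contradict legality. \qed

\section{Replication mechanism for $w$}\label{s.rep}

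By Theorem \ref{t.word} ii), $m(w)=\lambda_0(w)$.

\begin{lemma}[Replication Lemma]\label{l.rep}
Fix $C>0$ and let $N$ be large. Suppose that $b\in\Sigma$ satisfies $m(b)=\lambda_0(b)$ and $|m(b)-m(w)|\le C\varrho^{392}$. Then, up to transposition, $b_i=w_i$ for all $i\le390N$. In particular, if $b$ is periodic, then $m(b)=m(w)$.
\end{lemma}

\begin{proof}
We use \eqref{e.comp} as follows. A difference at one end of a stretch where $b$ and $w$ agree raises $\lambda_i$ at the positions of one parity in the stretch, and lowers it at the others. Its effect at distance $l=O(N)$ is $\asymp\varphi^{-2l}$.

By compactness and Theorem \ref{t.unique} ii), we may assume after transposition that $b_i=w_i$ for $|i|\le n_0$. By Theorem \ref{t.word} iii), the agreement extends to $|i|\le199N$.

\emph{Extension to $|i|\le390N$.} Suppose that the nearest difference is at distance $n\le390N$. Its effect on $\lambda_0$ is much larger than $\varrho^{392}$. So there are first differences on both sides, at distance $n+O(1)$, with opposite effects on $\lambda_0$. The one which lowers $\lambda_0$ raises the values at the odd positions between itself and the origin. There are three possibilities for its index.
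\begin{itemize}
\item It lies beyond $\pm P$. Then $\lambda_{\pm P}$ is raised by $\gg\varrho^{190}$.
\item It lies in $(0,P]$. Then $\lambda_{P-k}$ is raised by $\gg\varrho^3$, while its deficit in $w$ is $O(\varrho^4)$.
\item It lies in $[-P,0)$. Then $\lambda_{-P+k'}$ is raised by $\gg\varrho^{36}$, while its deficit is $O(\varrho^{48})$.
\end{itemize}
In each case the effect of the difference on the other side is negligible in comparison. So $m(b)-m(w)\gg\varrho^{190}$, a contradiction.

\emph{Extension to the left.} Suppose that there is a largest $n<-390N$ with $b_n\ne w_n$. Let $jP$ be the first multiple of $P$ after $n$ with the parity raised by this difference. Since $P$ is odd, $jP-n\le2P$.

If $jP-n\le390N$, then $j\le-1$ and $\lambda_{jP}$ is raised by $\gg\varrho^{390}$. Otherwise $(j-2)P\le n\le(j-2)P+10N+O(1)$. Then $\lambda_{(j-2)P+k'}$ is raised by $\gg\varrho^{36}$, while its deficit is $O(\varrho^{48})$.

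In both cases the differences to the right of $390N$ contribute $O(\varrho^{590})$. So $m(b)-m(w)\gg\varrho^{390}$, again a contradiction.
\end{proof}

\section{End of the proof of Theorem \ref{t.main}}\label{s.end}

\begin{proposition}\label{p.end}
For every $t\in(3,t_1)\setminus M$ and every open interval $I$ containing $\nu(t)$, one has $\dim((M\setminus L)\cap I)\ge D(t)$.
\end{proposition}

\begin{proof}
By Proposition \ref{p.main} and continuity of $D$, there is $t'\in I\cap(3,\nu)\setminus M$ such that $D(t')$ exceeds $\dim E$ and is as close to $D(t)$ as we wish. Let $\Sigma'$ be the main component of $\Sigma_{t'}$. Take $a$ from Theorem \ref{t.unique} with $\lambda_0(a)>t'$, and $w$ from Theorem \ref{t.word} with $N$ large.

For each infinite word $v$ with $\overline1v\in\Sigma'$, define
$$b^v=\dots w_{392N-2}\,w_{392N-1}\,22\,1^N\,v.$$
The schedule has no word near $-8$, so the letters $22$ interrupt a long run of ones in $w$. As $392N$ is even,
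\begin{equation}\label{e.exit}
\lambda_0(b^v)-m(w)\asymp\varrho^{392},
\end{equation}
uniformly in $v$.

We check that $m(b^v)=\lambda_0(b^v)$. Consider first the positions $i<392N$ congruent to $0$, $-k$, $k'$ or $k+k'$ modulo $P$. The values at the odd ones are lowered. The even ones satisfy $i\le k+k'$, so their values are raised by $O(\varrho^{353})$. This is less than their deficit unless $i$ is a multiple of $2P$, and the negative multiples are raised less than $0$ is.

At every other position, the value is at most $t'+o(1)$ or is bounded as in the proof of Theorem \ref{t.word} ii). This proves the claim.

The numbers $[v]$ form a nonempty open subset of $x(\Sigma')$, and $m(b^v)$ is a M\"obius function of $[v]$. By Proposition \ref{p.main} for $t'$, the values $m(b^v)$ form a set $Y\subset M\cap I\cap(3,t)$ of dimension $D(t')$. The set $Y\setminus E$ has the same dimension.

Suppose that a point of $Y\setminus E$ belongs to $L$. It is then a limit of values $m(b)=\lambda_0(b)$ with $b\in\Sigma_t$ periodic. Since $E$ is closed, these sequences eventually lie in $\Sigma$. By Lemma \ref{l.rep}, their values are eventually $m(w)$. This contradicts \eqref{e.exit}. Therefore $Y\setminus E\subset M\setminus L$.
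\end{proof}

In particular, $\nu(t)\in L\cap\overline{M\setminus L}$ for all $t\in(3,t_1)\setminus M$. We can now prove the three parts of Theorem \ref{t.main}.

Suppose that $d(s)<d(t)$. Choose $t'\in(s,t)\cap(3,t_1)\setminus M$ such that $d(t')$ exceeds $d(s)$ and is close to $d(t)$. Since $D(\nu(t'))=D(t')>D(s)$, we have $s<\nu(t')<t$. Proposition \ref{p.end} gives $\dim((M\setminus L)\cap(s,t))\ge d(t')/2$. Letting $d(t')\to d(t)$ proves the bound in i). The second assertion of i) follows because $d$ is locally constant outside $L$.

Let $a$ be as in ii), and let $t\in(m(a),t_1)\setminus M$. Both tails of $a$ lie in the main component of $\Sigma_t$, so $a$ does too. Hence $m(a)\le\nu(t)<t$. Letting $t$ decrease to $m(a)$ proves ii).

Finally, let $t\le t_1$, and fix a countable dense subset $\mathcal T$ of $(3,t)\setminus M$. Suppose that $\ell\in L\cap(3,t)$ is not in $\overline{M\setminus L}$. Choose $t'\in\mathcal T$ with $t'>\ell$ such that $[\ell,t']$ misses $\overline{M\setminus L}$. Then $\nu(t')<\ell$. So the periodic sequences with Markov values near $\ell$ lie in the other components of $\Sigma_{t'}$, and $\ell\in E(t')$.

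Each of the countably many sets $E(t')$ has dimension less than $d(t)/2$, and $L\cap(-\infty,3]$ is countable. This proves iii). The last assertion of the theorem follows from iii) for $t\le t_1$, and from the case $t=t_1$ for larger $t$. \qed

\end{document}
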